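# The complexity of learning register automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Known algorithms for learning nominal automata take time exponential in the number of registers. We prove that this is unavoidable. Learning deterministic nominal automata from membership and equivalence queries is as hard as learning arbitrary Boolean circuits, so it is impossible in polynomial time if one-way functions exist. Unconditionally, a learner that proposes automata needs time $\Omega(k!)$ on targets with $k$ registers and $O(k\log k)$ orbits. We give a matching $k^{O(k)}\,\mathrm{poly}$ query bound, which holds even for unambiguous and weighted automata. For deterministic machines, the exponential cost depends only on the number of registers that are compared. This answers a question of Moerman and Rot.

## 1. Introduction

Angluin [1] showed that finite automata can be learned in polynomial time from membership and equivalence queries. Does this extend to infinite alphabets? The natural setting is that of nominal automata [8]. Their size is measured by the number $n$ of orbits of states and the dimension $k$, which is the number of registers. We write $m$ for the length of the longest counterexample.

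Moerman and Rot [16] introduced separated automata to make such learning efficient. Their method applies to languages closed under all substitutions of data values, that is, to machines that never compare data. They ask, as "an important open problem", whether this requirement can be relaxed by using separation only locally.

### Previous results

- Moerman, Sammartino, Silva, Klin and Szynwelski [17] gave the first learning algorithm for nominal automata. Its query bound is exponential. Zhou [22] obtained $n^{O(k)}/k^k$ queries, with no time bound.
- Fujinami's recent algorithm [12] uses polynomially many equivalence queries, but its number of membership queries remains factorial.
- Equivalence of deterministic automata with distinct register contents is decidable in polynomial time (Murawski, Ramsay and Tzevelekos [18]; see also [5, 12]). Balachander, Filiot, Gentilini and Tzevelekos [5] learn a subclass in polynomial time, using an additional kind of query. In their subclass the order of the registers follows a fixed policy.
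- Bojańczyk, Fijalkow, Klin and Moerman [7] decide equivalence of weighted nominal automata in time $2^{\mathrm{poly}(k)}n^{O(k)}$. They leave the exact complexity open.

To my knowledge, no lower bound superpolynomial in $n$ and $k$ was known for learning deterministic nominal automata. Nor do I know a previous learner with a complexity bound for unambiguous or weighted ones.

### New results

Throughout, data values are compared only for equality, and each letter carries one value.

**Theorem 1 (as hard as circuits).** Suppose deterministic nominal automata can be learned in time $\mathrm{poly}(n,k,m)$, using any hypotheses that can be evaluated in polynomial time. Then Boolean circuits can be learned in polynomial time, and one-way functions do not exist. This holds even for automata in which, apart from a rejecting sink, there are no cycles and each register is written once and never copied, moved or erased.

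If registers may hold duplicate values, their equality patterns can store bits, but this costs exponentially many orbits. Theorem 1 applies even though the minimal nominal automaton is small.

**Theorem 2 (unconditional lower bound).** Let $k,\ell\ge1$. Call a hypothesis *small* if it is a nondeterministic nominal automaton with fewer than $2^\ell$ orbits, or a weighted one with fewer than $2^\ell/k!$ orbits.

There is a random deterministic target with $2k+2\ell+2$ orbits and dimension $k$, and a teacher that gives shortest counterexamples, with the following property. For every learner and every $N$, with probability at least $1-N/k!$, each hypothesis among the first $N$ queries is refuted by a word of length at most $2k+2\ell$, as long as all hypotheses are small.

Take $\ell=\lceil2\log_2k!\rceil$. Then $n,m=O(k\log k)$, yet the learner needs $\Omega(k!)$ queries or a hypothesis with at least $k!$ orbits. Taking $\ell=\lceil\log_2k\rceil+3$ instead shows that learning $n$-orbit automata with $n$-orbit hypotheses needs $2^{\Omega(n\log n)}$ queries. This matches Zhou's bound up to the constant in the exponent.

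**Theorem 3 (arbitrary hypotheses).** Suppose deterministic nominal automata can be learned in time $k^{o(k)}\mathrm{poly}(n,m)$, using any hypotheses that can be evaluated in polynomial time. Then branching programs can be learned in polynomial time, and there are no pseudorandom functions in $\mathrm{NC}^1$.

Such functions exist under the factoring or decisional Diffie–Hellman assumptions [19].

**Theorem 4 (matching upper bound).**

(a) Weighted nominal automata over any field, and hence unambiguous automata, can be learned with $k^{O(k)}\mathrm{poly}(n,m)$ queries, in time $k^{O(k)}(m+1)^k\,\mathrm{poly}(n,m)$.

(b) Non-guessing weighted automata that have at most $s$ active states after each word can be learned in time $k^{O(k)}\mathrm{poly}(n,s,m)$. For deterministic automata, $s=1$.

The hypotheses are weighted automata with $k^{O(k)}n$ orbits and dimension at most $k$. The learner need not know $n$, $k$ or $s$.

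So the cost of $k$ registers is $k^{\Theta(k)}$. The next theorem answers the question of Moerman and Rot, using weighted automata as the representation.

**Theorem 5 (only compared registers count).** Consider a deterministic machine with $n$ control states, $c$ registers that may be compared, and $d$ registers that are only written, copied and output. Its input–output relation is recognised by a weighted automaton with $c^{O(c)}n(d+1)$ orbits and dimension at most $c+1$. The relation can be learned in time $c^{O(c)}\mathrm{poly}(n,d,m)$.

Moerman and Rot show that substitution-closed languages correspond to languages of words in which no value repeats. Our upper bounds rest on an analogue for all weighted automata (Theorem 11): an automaton of dimension $k$ corresponds to an ordinary weighted automaton on the words in which at most $k$ values cross any cut. As a by-product, we improve the equivalence bound of [7] for equality atoms and settle its complexity over $\mathbb Q$ (Corollary 13).

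## 2. Definitions

Fix a countably infinite set $\mathbb A$ of *atoms* and a finite set $\Sigma$ of *labels*. Words are over $\Sigma\times\mathbb A$. The lower bounds use $\Sigma=\{0,1\}$. In upper bounds, $\mathrm{poly}$ hides a polynomial in the number of labels, field operations have unit cost, and $k^{O(k)}$ denotes a constant when $k\le1$.

**Nominal sets.** A *nominal set* is a set with an action of the finite permutations of $\mathbb A$ in which each element $q$ has a finite support. A support is a set of atoms whose pointwise stabiliser fixes $q$. There is a least support $\operatorname{supp}q$. The *dimension* is the largest size of a least support.

We use the following standard fact [8]. If $\operatorname{supp}q=\{a_1,\dots,a_j\}$, then
$$(\pi a_1,\dots,\pi a_j)\mapsto\pi q \tag{1}$$
is an equivariant, support-preserving surjection from the $j$-tuples of distinct atoms onto the orbit of $q$.

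**Automata.** An *$(n,k)$-automaton* has a nominal set $Q$ of states with at most $n$ orbits and dimension at most $k$.

- A *nondeterministic* automaton has equivariant sets of initial states, final states and transitions. *Deterministic* and *unambiguous* have their usual meanings.
- A *weighted* automaton has equivariant initial, final and transition weights in a field. Each word must have finitely many runs of nonzero weight, and its value is the sum of these weights. We regard unambiguous automata as weighted automata over $\mathbb F_2$.
- A weighted automaton is *non-guessing* if states of nonzero initial weight have empty support, and each nonzero transition from $q$ to $q'$ on $(\sigma,a)$ has $\operatorname{supp}q'\subseteq\operatorname{supp}q\cup\{a\}$.

An automaton is in *register form* if a state is a location together with a tuple of distinct atoms, whose length depends only on the location. Its orbits are then its locations. A non-guessing automaton in this form is given by weighted rules. A rule specifies a source location, a label, the register equal to the input atom (if any), a target location, and how to fill the new registers from the old registers and the input.

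**Factorisation.** Let a weighted automaton compute $f$. Each state on a nonzero run is supported by the atoms of the input. Otherwise, renaming an extra atom would give infinitely many nonzero runs.

Let $D$ be a finite set containing the atoms of $uv$, and let $Q_D$ be the finite set of states supported by $D$. Then
$$f(uv)=\sum_{q\in Q_D}\alpha_u(q)\,\beta_v(q). \tag{2}$$
Here $\alpha_u(q)$ is the total weight of the runs on $u$ inside $Q_D$ that end in $q$, including initial weights. Likewise $\beta_v(q)$ is the total weight of the runs on $v$ inside $Q_D$ that start in $q$, including final weights. For permutations $\pi$ of $D$,
$$\alpha_{\pi u}(\pi q)=\alpha_u(q),\qquad \beta_{\pi v}(\pi q)=\beta_v(q).$$

In a non-guessing automaton $\alpha_u$ does not depend on $D$. We call $q$ *active after $u$* if $\alpha_u(q)\ne0$. Such a state is supported by the atoms of $u$.

**Learning.** A membership query returns the target's value on a word. An equivalence query submits a hypothesis, which the teacher either accepts or refutes with a counterexample. The learner succeeds when a hypothesis is accepted. As usual, resource bounds must hold at every moment, with $m$ the length of the longest counterexample received so far. In the lower bounds the learner may know $n$ and $k$, and may be randomised with success probability $2/3$.

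## 3. Lower bounds

In each construction a random small automaton agrees with a fixed language on any given word, except with tiny probability. The fixed language is one that small automata cannot recognise or that is hard to learn.

The adversary argument follows Angluin [3] and Hellerstein et al. [15]. Neutralising membership queries by authentication is an idea of Angluin and Kharitonov [4]. Here the authentication is information-theoretic, and the secret is the order of the registers.

### 3.1 Proof of Theorem 2

View a $k$-tuple of atoms as a map $\bar a\colon[k]\to\mathbb A$, so that $S_k$ acts on tuples from the right. Choose independent uniform permutations $\gamma_{i,b}\in S_k$ for $i\in[\ell]$ and $b\in\{0,1\}$. For $x\in\{0,1\}^\ell$ put
$$\gamma(x)=\gamma_{1,x_1}\cdots\gamma_{\ell,x_\ell}.$$

**Lemma 6.** If $x\ne y$, then $\gamma(x)\gamma(y)^{-1}$ is uniform in $S_k$.

*Proof.* Choose $i$ with $x_i\ne y_i$. The variable $\gamma_{i,x_i}$ occurs exactly once in the product. Condition on all the others. ∎

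**The target.** In a word of length $2k+2\ell$, let $\bar a$ be the first $k$ atoms and $\bar b$ the last $k$ atoms. Write the middle $2\ell$ labels as $xy^R$, where $|x|=|y|=\ell$ and $R$ denotes reversal. All other labels and atoms are ignored.

The automaton $A_\gamma$ works as follows.

1. It stores $\bar a$, rejecting if an atom repeats.
2. On reading $x_i$, it permutes its registers by $\gamma_{i,x_i}$.
3. On reading $y_i$, it permutes them by $\gamma_{i,y_i}^{-1}$.
4. It checks that $\bar b$ equals the tuple in its registers.

It rejects words of other lengths. It has one location per position and a sink, so $2k+2\ell+2$ orbits. It accepts exactly when $\bar a$ has distinct entries and $\bar b=\bar a\,\gamma(x)\gamma(y)^{-1}$.

Let $L^*$ consist of the words of length $2k+2\ell$ in which $\bar a$ has distinct entries, $\bar b=\bar a$ and $x=y$. By Lemma 6, every word $w$ satisfies
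$$\Pr_\gamma[A_\gamma(w)\ne L^*(w)]\le 1/k!. \tag{3}$$

**Small hypotheses fail.** We claim that every small hypothesis $H$ differs from $L^*$ on a word of length $2k+2\ell$. Suppose not, and fix a tuple $\bar a$ of distinct atoms. Let $u_x$ spell $\bar a$ and then $x$. Let $v_x$ spell $x^R$ and then $\bar a$. Use $0$ for the ignored labels and $a_1$ for the ignored atoms.

If $H$ is nondeterministic, let $q_x$ be the middle state of an accepting run on $u_xv_x$. There are fewer than $2^\ell$ orbits, so $q_x=\pi q_y$ for some $x\ne y$ and some $\pi$. Then $H$ accepts $u_x\cdot\pi v_y$, which is not in $L^*$.

If $H$ is weighted, then $(H(u_xv_y))_{x,y}$ is the identity matrix of size $2^\ell$. By (2) with $D=\{a_1,\dots,a_k\}$, its rank is at most $|Q_D|$. By (1), each orbit contributes at most $k!$ states to $Q_D$. So $H$ has at least $2^\ell/k!$ orbits. Both cases are contradictory, which proves the claim.

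**The teacher.** For each small $H$, fix a shortest word $w_H$ on which $H$ and $L^*$ differ. The teacher returns $w_H$ whenever $A_\gamma(w_H)=L^*(w_H)$. It is then a shortest counterexample, because $A_\gamma$ and $L^*$ agree on all words shorter than $2k+2\ell$. In every other case the teacher gives any shortest counterexample, or accepts if there is none.

Fix the learner's random choices. Consider the ideal interaction in which membership queries are answered by $L^*$ and each small $H$ is answered by $w_H$. Stop it after $N$ queries, or at the first hypothesis that is not small.

This interaction involves at most $N$ words and does not depend on $\gamma$. By (3), with probability at least $1-N/k!$ the automaton $A_\gamma$ agrees with $L^*$ on all these words. In that event the real interaction begins with the ideal one. ∎

### 3.2 A transfer lemma

Let $\mathcal C$ be the class of circuits, or of branching programs, of size $g$ on $\ell\le g$ inputs. Suppose we have two polynomial-time maps:

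- $\mathrm{enc}$, from $\{0,1\}^\ell$ to words of length at most $m$;
- a partial map $\mathrm{dec}$ on words, with $\mathrm{dec}(\mathrm{enc}\,x)=x$.

For $C\in\mathcal C$ let
$$L_C=\{w:\mathrm{dec}(w)\text{ is defined and }C(\mathrm{dec}\,w)=1\}.$$

**Lemma 7.** Suppose that for each $C\in\mathcal C$ there is a random deterministic $(n,k)$-automaton $A_C$ such that

- $A_C(\mathrm{enc}\,x)=C(x)$ always holds, and
- $\Pr[A_C(w)\ne L_C(w)]\le\varepsilon$ for every word $w$.

Then an automaton learner with time bound $T=T(n,k,m)$ and polynomial-time evaluable hypotheses yields a learner for $\mathcal C$ with running time $\mathrm{poly}(T,g)$ and success probability at least $2/3-\varepsilon T$.

*Proof.* Simulate the automaton learner for $T$ steps. Answer each membership query according to $L_C$, using at most one query to $C$. When the learner proposes $H$, submit $H\circ\mathrm{enc}$ to the teacher for $C$. If it is accepted, stop. If the counterexample is $x$, return $\mathrm{enc}(x)$.

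The simulation is independent of the random choice of $A_C$. With probability at least $1-\varepsilon T$, all its membership answers are correct for $A_C$. Its counterexamples are always correct for $A_C$. In that event the simulation is an initial part of a legitimate interaction with target $A_C$.

All counterexamples in this part have length at most $m$, so the learner does not exceed $T$ steps during it. If the legitimate interaction succeeds, its last hypothesis satisfies $H\circ\mathrm{enc}=C$. So the simulation succeeds at that point or earlier. ∎

We use the following standard facts. A polynomial-time exact learner gives a PAC learner with membership queries [2]. No such learner exists for a class containing pseudorandom functions [13, 21]. One-way functions yield pseudorandom functions computed by polynomial-size circuits [13, 14]. Finally, $\mathrm{NC}^1$ has polynomial-size branching programs.

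For Theorems 1 and 3 it therefore suffices to apply Lemma 7 with $T=\mathrm{poly}(g)$ and $\varepsilon T\to0$.

### 3.3 Proof of Theorem 1

The automaton will store the value of each gate in the order of a block of registers. An input word can make the automaton read this value, but cannot change it without guessing a secret permutation.

Let $C$ have nodes $1,\dots,g$ in topological order. The first $\ell$ are inputs, the others are gates of fan-in at most two, and node $g$ is the output. Put $t=g\ge2$.

**Honest words.** A word is *honest for $x$* if its atoms are
$$B_1\;\big|\;B_1B_2\;\big|\;B_1B_2B_3\;\big|\;\cdots\;\big|\;B_1B_2\cdots B_g,$$
where the $B_i$ are $t$-tuples containing $gt$ distinct atoms in total, and its labels are as follows. Call the first occurrence of $B_i$ its *write*, and the later occurrences its *reads*. For $i\le\ell$, all letters of the write of $B_i$ have label $x_i$. All other labels are $0$.

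The bars separate the word into $g$ *rounds*. Let $\mathrm{dec}(w)=x$ if $w$ is honest for $x$. Let $\mathrm{enc}(x)$ be the honest word for a fixed choice of atoms. These maps depend only on $g$ and $\ell$.

**The automaton.** Choose $\theta$ uniformly from $S_t\setminus\{\mathrm{id}\}$. The automaton has registers $(i,j)$ for $i\in[g]$ and $j\in[t]$. Its finite control checks that the length and labels have the form above. It treats each block of $t$ letters as a write or a read, according to its position.

- *Write for node $i$.* Let $b$ be the value of the node. For an input node, $b$ is the label. For a gate, $b$ is computed from the results of the reads in the current round. The $j$-th atom of the block is stored in register $(i,\theta^b(j))$. The automaton rejects if this atom is already in a register.
- *Read for node $i$.* The block $c_1\dots c_t$ has result $b'\in\{0,1\}$ if $c_j$ equals the content of register $(i,\theta^{b'}(j))$ for all $j$. At most one $b'$ qualifies, because $\theta\ne\mathrm{id}$ and the contents are distinct. If none qualifies, the automaton rejects.

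The automaton accepts if the value written for node $g$ is $1$.

A location records the position and a constant number of bits: the operands of the current gate, the value being written, and the results still possible for the current read. This information determines which registers are filled. So the automaton is in register form, with $n=O(g^3)$ and $k=g^2$. It has the restricted shape stated in the theorem.

**Correctness.** Suppose $B_i=(a_1,\dots,a_t)$ was written with value $b$. Then register $(i,j)$ contains $a_{\theta^{-b}(j)}$. So a read $\bar c$ has result $b'$ exactly when
$$\bar c=B_i\,\theta^{\,b'-b}. \tag{4}$$
In particular, the read $B_i$ has result $b$. By induction on the rounds, on a word honest for $x$ the automaton writes the true node values of $C$ on $x$, whatever $\theta$ is. Hence it outputs $C(x)$.

Now fix a word $w$ that is not honest. If its length or labels have the wrong form, it is rejected. Otherwise its labels determine some $x$. Consider its first offending block, which is either a write containing a repeated or previously used atom, or a read that differs from the corresponding write.

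Before this block, the automaton has written the true node values on $x$, and these do not depend on $\theta$. An offending write is rejected, since all earlier atoms are in registers. By (4), an offending read $\bar c\ne B_i$ passes only if $\bar c=B_i\,\theta^{1-2b}$, where $b$ is the true value of node $i$. This equation holds for at most one $\theta$.

So Lemma 7 applies with $\varepsilon=1/(g!-1)$ and $n,k,m=O(g^3)$. If $T$ is polynomial, then $\varepsilon T\to0$. ∎

### 3.4 Proof of Theorem 3

We combine Lemma 6 with the repeated-input reduction of Pitt and Warmuth [20]. Let $C$ be a branching program with $g$ nodes, and let $t$ be a parameter.

Consider words consisting of $2t$ atoms, then $g$ blocks of labels $z_1,\dots,z_g\in\{0,1\}^\ell$, then $2t$ atoms. Other labels and atoms are ignored, as in Section 3.1. Such a word is *honest for $x$* if

- its first $2t$ atoms are distinct and are repeated in the same order at the end, and
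- $z_1=x$ and $z_{j+1}=z_j^R$ for all $j<g$.

This defines $\mathrm{enc}$ and $\mathrm{dec}$ as before.

The automaton stores the first $2t$ atoms in two banks of $t$ registers, rejecting repetitions. For each $j<g$ choose an independent family $\gamma^j$ in $S_t$ as in Lemma 6. Bank $j\bmod2$ is permuted by $\gamma^j(z_j)$ during block $j$, and by $\gamma^j(z_{j+1}^R)^{-1}$ during block $j+1$.

During block $j$, the finite control also performs one step of $C$, unless $C$ has halted. It takes the input of $C$ to be $z_j$ for odd $j$ and $z_j^R$ for even $j$. The automaton accepts if $C$ has accepted and the last $2t$ atoms match the two banks. It has $k=2t$ registers and $O(g(g\ell+t))$ locations.

On an honest word it outputs $C(x)$. A dishonest word with $z_{j+1}=z_j^R$ for all $j$ is rejected, because both banks return to their initial order. If $z_{j+1}\ne z_j^R$ for some $j$, then the total permutation of bank $j\bmod2$ is uniform, by Lemma 6 and independence. So Lemma 7 applies with $\varepsilon=1/t!$.

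Suppose the learner runs in time $\varphi(k)(n+m)^e$, where $\log\varphi(k)=o(k\log k)$. Choose the least $t$ with $t!\ge g^{3e+1}$. Then $t\log t=O(\log g)$, so $\varphi(2t)\le g^{o(1)}$. Also $n,m=O(g^3)$. For large $g$ we may therefore take $T=g^{3e+1/2}$, and $\varepsilon T\to0$. ∎

## 4. Narrow words

We use two facts about weighted finite automata (WFAs) over a finite alphabet $\Gamma$. The *rank* of a function $F$ on $\Gamma^*$ is the rank of the matrix $(F(yz))_{y,z}$.

- **(W1)** The rank of $F$ is the least number of states of a WFA for $F$. Given a WFA with $R$ states, one can in polynomial time either establish that it computes zero or find a word of length less than $R$ with nonzero value. These results are classical [23].
- **(W2)** A function of unknown rank $R$ can be learned deterministically in time $\mathrm{poly}(R,|\Gamma|,m)$. The learner uses at most $R+1$ equivalence queries, each a WFA with at most $R$ states (Beimel et al. [6]).

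### 4.1 Arcs and codes

An *arc* of a word joins two consecutive occurrences of the same atom. Up to renaming, a word is determined by its labels and its set $E$ of arcs. Every subset of $E$ is again the arc set of a word.

The *load* of a cut $w=uv$ is the number of arcs crossing it. This equals the number of atoms common to $u$ and $v$. The *width* of $w$ is its largest load. The words of width $0$ are the separated words of [16].

Words of width at most $\kappa$ have *codes* over the finite alphabet
$$\Gamma_\kappa=\Sigma\times\{0,\dots,\kappa\}\times\{0,1\}.$$
Scan the word, keeping the list of pending arcs ordered by left endpoint. A position is coded by $(\sigma,j,e)$, where:

- $\sigma$ is its label;
- $j$ is the index in the list of the arc ending there, or $0$ if there is none;
- $e=1$ exactly when an arc starts there.

A string is a code exactly when $j$ never exceeds the current length of the list, and this length starts at $0$, stays at most $\kappa$, and ends at $0$. Codes correspond bijectively to words of width at most $\kappa$, up to renaming. Related finite encodings are used to learn session automata [9] and bar automata [11].

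For a function $f$ invariant under renaming, define $f_\kappa$ on $\Gamma_\kappa^*$ by $f_\kappa(\mathrm{code}\,w)=f(w)$, with value $0$ on non-codes.

### 4.2 The correspondence

Let $S$ be a set of atoms common to $u$ and $v$. Choose distinct atoms $a'$, for $a\in S$, that do not occur in $uv$. For $Y\subseteq S$, let $\tau_Y$ be the product of the transpositions $(a\;a')$ with $a\in Y$.

The word $u\cdot\tau_Yv$ has the same arcs as $uv$, except that the arcs of atoms in $Y$ that cross the cut are deleted. Put
$$\Delta_Sf(u,v)=\sum_{Y\subseteq S}(-1)^{|Y|}f(u\cdot\tau_Yv).$$
Similar alternating sums, called cogs, appear in [7].

**Lemma 8 (cancellation).** Let a weighted $(n,k)$-automaton compute $f$, and suppose $\Delta_Sf(u,v)\ne0$. Then $|S|\le k$. If the automaton is non-guessing, then $S\subseteq\operatorname{supp}q$ for some state $q$ active after $u$.

*Proof.* Take $D$ to contain all atoms involved. By (2),
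$$\Delta_Sf(u,v)=\sum_{q\in Q_D}\alpha_u(q)\sum_{Y\subseteq S}(-1)^{|Y|}\beta_v(\tau_Yq).$$
If $\operatorname{supp}q$ misses a pair $\{a,a'\}$, then $(a\;a')$ fixes $q$, and the inner sum cancels in pairs. So some $q$ with $\alpha_u(q)\ne0$ has a support that meets all $|S|$ disjoint pairs. This gives $|S|\le k$. In the non-guessing case this support contains no $a'$, so it contains $S$. ∎

**Lemma 9 (restriction).** If a weighted $(n,k)$-automaton computes $f$ and $\kappa\le k$, then $f_\kappa$ has rank at most $n(k+2)^{k+1}$.

*Proof.* If $yz$ is a code, the number $r$ of arcs pending after $y$ is determined by $y$, and also by $z$. So the matrix $(f_\kappa(yz))$ is block diagonal, with blocks indexed by $r=0,\dots,\kappa$. It suffices to bound the rank of each finite submatrix of block $r$ by $n(r+2)^k$.

Choose a set $P=\{p_1,\dots,p_r\}$ of atoms and sufficiently large finite sets $U$ and $V$, all three disjoint. Realise each row $y$ by a word $u_y$ with atoms in $P\cup U$. Realise each column $z$ by a word $v_z$ with atoms in $P\cup V$. In both, give the $i$-th arc across the cut the atom $p_i$. Then $f_\kappa(yz)=f(u_yv_z)$.

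Apply (2) with $D=P\cup U\cup V$. The function $\alpha_{u_y}$ is invariant under $\mathrm{Sym}(V)$, and $\beta_{v_z}$ is invariant under $\mathrm{Sym}(U)$.

Let $\Omega\subseteq Q_D$ be an orbit of $G=\mathrm{Sym}(U)\times\mathrm{Sym}(V)$. Let $X$ range over the $\mathrm{Sym}(V)$-orbits in $\Omega$, and $X'$ over the $\mathrm{Sym}(U)$-orbits in $\Omega$. The group $\mathrm{Sym}(U)$ permutes the sets $X$ transitively and fixes each $X'$. The symmetric statement holds for $\mathrm{Sym}(V)$. Thus $G$ is transitive on pairs $(X,X')$, and all intersections $X\cap X'$ have the same size $\nu$. Therefore
$$\sum_{q\in\Omega}\alpha_{u_y}(q)\beta_{v_z}(q)=\nu\Big(\sum_X\alpha_{u_y}(X)\Big)\Big(\sum_{X'}\beta_{v_z}(X')\Big),$$
where $\alpha_{u_y}(X)$ and $\beta_{v_z}(X')$ denote the constant values on those sets. As a matrix in $(y,z)$, this has rank at most one.

The $G$-orbit of a tuple of distinct atoms of $D$ is determined by stating, for each entry, which element of $P$ it is, or whether it lies in $U$ or in $V$. By (1), there are at most $n(r+2)^k$ orbits $\Omega$. ∎

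**Lemma 10 (extension).** From a WFA $H$ over $\Gamma_\kappa$ with $R$ states, one can construct a non-guessing weighted $(2^{\kappa+1}R,\kappa)$-automaton $H^\uparrow$ in register form such that $H^\uparrow(w)=H(\mathrm{code}\,w)$ for all $w$ of width at most $\kappa$.

*Proof.* A state consists of a state of $H$ and a list of at most $\kappa$ distinct atoms, each marked $+$ or $-$. The initial and final weights are those of $H$ when the list is empty, and $0$ otherwise. On reading $(\sigma,a)$, the automaton does the following.

1. If $a$ is a positive entry of the list, let $j$ be its index among the positive entries. Otherwise let $j=0$. Remove $a$ from the list if it is present.
2. Choose to append nothing, to append $(a,+)$, or to append $(a,-)$, subject to the bound $\kappa$. Let $e=1$ for the second choice and $e=0$ otherwise.
3. Take a transition of $H$ on $(\sigma,j,e)$. For the third choice, multiply its weight by $-1$.

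Let $w$ have arc set $E$. In a run that ends with the empty list, each appended entry is removed at the next occurrence of its atom, so it corresponds to an arc.

The possible histories of the list thus correspond bijectively to pairs $E''\subseteq E'\subseteq E$ with $E'$ of width at most $\kappa$. Here $E'$ records all entries and $E''$ the positive ones. Along such a history, $H$ reads the code of $E''$ with the labels of $w$. Hence
$$H^\uparrow(w)=\sum_{\substack{E'\subseteq E\\ \mathrm{width}(E')\le\kappa}}\ \sum_{E''\subseteq E'}(-1)^{|E'\setminus E''|}\,H(\mathrm{code}\,E'').$$
If $E$ has width at most $\kappa$, every $E'\subseteq E$ occurs. By inclusion–exclusion, only the term $E''=E$ survives. ∎

**Theorem 11 (narrow words).** The map $f\mapsto f_k$ is a bijection from the functions computed by weighted automata of dimension at most $k$ onto the functions of finite rank on $\Gamma_k^*$ that vanish on non-codes.

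*Proof.* The map is well defined by Lemma 9. It is surjective by (W1) and Lemma 10.

The domain is closed under differences, by disjoint union of automata. So for injectivity it suffices to show that $f_k=0$ implies $f=0$. Suppose $f\ne0$, and choose $w$ with $f(w)\ne0$ and as few arcs as possible.

Since $f_k=0$, some cut $w=uv$ has a set $S$ of $k+1$ common atoms. By Lemma 8, $\Delta_Sf(u,v)=0$. Every term with $Y\ne\emptyset$ vanishes, because its word has fewer arcs. Hence $f(w)=0$, a contradiction. ∎

### 4.3 Testing for zero

**Lemma 12.** Given a non-guessing weighted $(n,k)$-automaton in register form, one can in time $k^{O(k)}\mathrm{poly}(n)$ either establish that it computes zero or find a word with nonzero value. This word has width at most $k$ and length less than $n(k+1)^{k+1}$.

*Proof.* We build a WFA for $f_k$. Its state records the location and the number of pending arcs. For each register, it also records either the index of the pending arc that carries its atom, or the mark "dead". Every register holds an atom already read, so a dead atom never occurs again.

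On the letter $(\sigma,j,e)$, the input atom equals a register exactly when that register has mark $j$. This determines which rules apply. The new marks are determined by the rule, $j$ and $e$. The counter of pending arcs excludes non-codes.

Runs on a word and on its code correspond bijectively and have equal weights. There are at most $n(k+1)^{k+1}$ states. Apply (W1) and Theorem 11. ∎

**Corollary 13.** Equivalence of non-guessing weighted $(n,k)$-automata in register form is decidable in time $k^{O(k)}\mathrm{poly}(n)$. For the weighted register automata of [7], given by quantifier-free formulas, with equality atoms and rational weights, equivalence is PSPACE-complete.

*Proof.* For the first claim, apply Lemma 12 to the difference of the automata.

For the second, hardness is noted in [7]. To obtain register form, record the equality type of the registers in the location. The WFA $(\lambda,(M_\xi)_{\xi\in\Gamma_k},\rho)$ from Lemma 12 then has an exponential number $R$ of states, and its entries are computable in polynomial space. It computes zero exactly when
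$$\sum_{i<R}(\lambda\otimes\lambda)\Big(\sum_\xi M_\xi\otimes M_\xi\Big)^i(\rho\otimes\rho)=0,$$
because this is the sum of its squared values on words shorter than $R$. Rational matrix powers are computable in space polylogarithmic in the input size [10], which here is polynomial space. ∎

## 5. Proof of Theorem 4

Let $f$ be the target function.

### Part (a)

The learner runs phases $\kappa=0,1,2,\dots$. In phase $\kappa$ it runs the algorithm (W2) with target $f_\kappa$. A membership query to $f_\kappa$ costs at most one query to $f$.

When (W2) proposes $H$, the learner submits $h=H^\uparrow$. If $h$ is accepted, it stops. Otherwise it receives a counterexample $w$, which it *narrows* as follows.

**Narrowing.** Process the cuts from right to left. Maintain that $w$ is a counterexample and that every processed cut has load at most $\kappa$. The next cut $w=uv$ has load at most $\kappa+1$, since at most one arc ends at any position.

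If the load is $\kappa+1$, let $S$ be the set of atoms common to $u$ and $v$. For each nonempty $Y\subseteq S$, compare $f$ and $h$ on $u\cdot\tau_Yv$. If one of these words is a counterexample, replace $w$ by it. This lowers the current load, raises no other load, and leaves $u$ unchanged. If none is a counterexample, abandon the phase.

If narrowing finishes, $w$ has width at most $\kappa$. By Lemma 10,
$$H(\mathrm{code}\,w)=h(w)\ne f(w)=f_\kappa(\mathrm{code}\,w).$$
So the code of $w$ is a valid counterexample for (W2), and the learner returns it.

**Termination and cost.** Phase $k$ is never abandoned. Both $f$ and $h$ then have dimension at most $k$, so Lemma 8 gives $\Delta_S(f-h)(u,v)=0$. The term for $Y=\emptyset$ is nonzero, so another term is nonzero too.

By Lemma 9 and (W2), each phase $\kappa\le k$ ends after $k^{O(k)}n$ equivalence queries. Hence the learner succeeds by phase $k$. Each narrowing uses at most $2^{\kappa+1}m$ membership queries. This proves the query bound, and Lemma 10 bounds the size of the hypotheses.

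It remains to evaluate $h$. After a prefix $u$, group the active states of $H^\uparrow$ by the set $S$ of atoms in their list. Call the vector of weights of one group the *component at $S$*. The list is ordered by last occurrence in $u$, so a component has at most $2^\kappa R$ entries, where $R$ is the number of states of $H$. There are at most $(m+1)^\kappa$ components. Updating them letter by letter gives the time bound. ∎

### Part (b)

The only cost left to remove is the number of components. We show that if too many components matter, we can find a counterexample on which $h$ is cheap to evaluate.

Let $\phi_{u,S}(v)$ be the contribution of the component at $S$ to $h(uv)$. Then
$$h(uv)=\sum_S\phi_{u,S}(v). \tag{5}$$
Two properties follow from the construction of $H^\uparrow$:

- **(i)** $\phi_{u,S}(\pi v)=\phi_{u,S}(v)$ whenever $\pi$ fixes $S$ pointwise.
- **(ii)** $\phi_{u,S}(v)=0$ unless every atom of $S$ occurs in $v$.

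Deleting a component whose function $\phi_{u,S}$ is identically zero preserves (5), for $u$ and for all its extensions.

**A preliminary scan.** Before narrowing a counterexample, scan it from left to right, computing and storing the components. At each prefix $u$, treat each component $S$ as follows.

First test whether $\phi_{u,S}$ is identically zero. To do so, replace the initial weights of $H^\uparrow$ by a chain of locations that reads $|S|$ distinct atoms and then enters the states of the component, with their weights. For $S=\emptyset$, use the component as the initial vector. Apply Lemma 12. If the function is zero, delete the component.

Otherwise we obtain, after renaming, a word $\bar av$ in which $\bar a$ lists $S$ and $\phi_{u,S}(v)\ne0$. It has width at most $\kappa$ and length $k^{O(k)}n$. Rename the atoms of $v$ outside $S$ so that they do not occur in $u$. We claim that
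$$\Delta_Sh(u,v)=\phi_{u,S}(v)\ne0. \tag{6}$$
Expand the left side by (5), and consider the component at a set $S'$.

- If $S'\not\subseteq S$, it contributes zero by (ii).
- If $S'\subsetneq S$, its terms cancel in pairs by (i).
- If $S'=S$, only the term $Y=\emptyset$ survives, by (ii).

This proves (6). Now compare $f$ and $h$ on the words $u\cdot\tau_Yv$ for $Y\subseteq S$. If they differ on one, adopt it as the counterexample and end the scan.

If they agree on all these words, then $\Delta_Sf(u,v)\ne0$. By Lemma 8, $S$ is contained in the support of one of the at most $s$ target states active after $u$. So whenever the scan passes a prefix, at most $s2^k$ components remain. Reading an atom $a$ sends the component at $S$ only to $S\setminus\{a\}$ and $S\cup\{a\}$. Hence there are never more than $s2^{k+1}$ components.

**Narrowing after the scan.** We now have a counterexample $uv$, with $v$ possibly empty, of length at most $m+k^{O(k)}n$. Components are stored for all prefixes of $u$, and every cut from position $|u|$ onward has load at most $\kappa$. Narrow this word as in part (a). Only cuts inside $u$ need any work.

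Every word on which we evaluate $h$, in the scan or in narrowing, has the form $u'v'$, where the components of $u'$ are stored and all cuts from position $|u'|$ onward have load at most $\kappa$. To evaluate $h$, start from the stored components and read $v'$. By (ii), we may discard each component that contains an atom with no later occurrence. At most $2^\kappa$ components remain at each step.

The total time is therefore $k^{O(k)}\mathrm{poly}(n,s,m)$. ∎

## 6. Proof of Theorem 5

**The model.** An *$(n,c,d)$-machine* has $n$ control states, $c$ *key* registers and $d$ *payload* registers. Each register is empty or holds an atom. All are initially empty, and duplicates are allowed.

On reading $(\sigma,a)$, the machine selects a transition deterministically. The choice depends on the control state, on $\sigma$, on which keys are empty, and on the equalities among the keys and $a$. The transition changes the control state and assigns all registers simultaneously:

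- each key receives an old key or $a$, or is emptied;
- each payload register receives any old register or $a$, or is emptied.

Each control state outputs either a constant from a finite set $O$ or the content of a specified register. This defines a function $L$ from words to $O\cup\mathbb A$, undefined when the specified register is empty.

The *input–output relation* is the language over the labels $\Sigma\sqcup O\sqcup\{?\}$ consisting of the words $w\,(o,a)$ with $L(w)=o\in O$ and the words $w\,(?,a)$ with $L(w)=a$. A membership query to it needs one observation of the machine's output.

**The weighted automaton.** We work over $\mathbb F_2$ and track one payload register at a time. The states are:

- $(p,\rho)$, where $p$ is a control state and $\rho$ is a valuation of the keys;
- $(p,\rho,j,b)$, where additionally $j\in[d]$ and $b\in\mathbb A$;
- one final state, with no outgoing transitions.

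There are at most $n(d+1)(c+2)^{c+1}+1$ orbits, and the dimension is at most $c+1$. The initial state is the machine's initial control state with empty keys.

Suppose the machine moves from $(p,\rho)$ to $(p',\rho')$ on a letter. On that letter, add these transitions of weight $1$:

- from $(p,\rho)$ to $(p',\rho')$;
- from $(p,\rho)$ to $(p',\rho',j,b)$, if payload register $j$ receives the atom $b$ from a key or from the input;
- from $(p,\rho,i,b)$ to $(p',\rho',j,b)$, if payload register $j$ receives payload register $i$.

By induction, the active states after a word are the machine's current $(p,\rho)$ and one state $(p,\rho,j,b)$ for each payload register $j$ holding an atom $b$. Each has weight $1$.

Finally, add transitions to the final state. If $p$ outputs a constant or a key, they leave $(p,\rho)$ on the letters that describe that output. If $p$ outputs payload register $j$, they leave $(p,\rho,j,b)$ on $(?,b)$.

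This non-guessing automaton recognises the input–output relation and has at most $d+1$ active states. Apply Theorem 4(b). ∎

**Comparison with separated automata.** Take a separated automaton of [16] with $n$ orbits, dimension $d$ and outputs in $O\cup\mathbb A$. Order the support of a representative of each orbit, and treat every input atom as fresh. This gives an $(n,0,d)$-machine that commutes with substitutions and agrees with the automaton on separated words. It therefore computes the substitution-closed extension defined in [16]. So these languages are learnable in polynomial time, and Theorem 5 shows that this remains true when any fixed number of compared registers is added.

Even for $c=0$, the representation can be exponentially smaller than a separated automaton. A stack of depth $d$ with push, pop and duplicate operations, which outputs its top element, is a $(d+2,0,d)$-machine. Its weighted automaton has $O(d^2)$ orbits. A separated automaton needs at least $2^{d-1}$ orbits, because pushes and duplications create that many equality patterns and popping reveals them.

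## 7. What remains open

The bounds determine the factor $k^{\Theta(k)}$ but not the constant in its exponent. I do not know whether the factor $(m+1)^k$ in the running time of Theorem 4(a) can be removed, or whether Theorem 5 holds with deterministic machines as hypotheses. Ordered atoms are not treated here.
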